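\documentclass[10pt]{article}
\usepackage{a4}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\iq}{^{\rm iq}}
\newcommand{\qc}{^{\rm qc}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
\begin{Large}
A Morrey theorem for voids, cracks and interfaces\\[1mm] with surface stress
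\end{Large}
\\[0.5cm]
Claude. Autonomous unpublished manuscript
\\[1cm]
\end{center}

\begin{abstract}
We compute the relaxation of the energy of an elastic body in which voids, cracks or phase boundaries of free shape carry an energy that depends on their normal and on the tangential deformation gradient. No convexity is assumed and the dimension is arbitrary. On states with weakly differentiable traces, the energy turns out to be lower semicontinuous if and only if the bulk density is quasiconvex and the surface density is interface quasiconvex. We also identify the membrane limit for thin films.
\end{abstract}

\section{Introduction}

Energies of the form
\begin{equation}\label{eq:intro}
\begin{split}
\E(y,S)={}&\int_S W(\nabla y)\dd x+\int_{\Omega\cap\partial^*S}f(\nabla^\tau y,\nu_S)\dd\Hn\\
&+\int_{J_y\cap S^1}\big(f(\nabla^\tau y^-,\nu_y)+f(\nabla^\tau y^+,-\nu_y)\big)\dd\Hn
\end{split}
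\end{equation}
describe an elastic body whose internal surfaces are free to choose their shape and resist being stretched. The solid occupies a set of finite perimeter $S\subset\Omega\subset\R^n$, with measure-theoretic interior $S^1$, and $\Omega\setminus S$ is a void or a soft inclusion. The deformation $y:\Omega\to\R^m$ may jump across a crack $J_y$, and $\nabla^\tau$ denotes the tangential gradient of a trace. Precise definitions are given in Section~\ref{sec:graphs}. The dependence of $f$ on $\nabla^\tau y$ is surface stress in the sense of Gurtin and Murdoch \cite{GM}. It is important in gels and other soft solids, and it is present whenever surface energy is charged on the deformed area.

When $f=\psi(\nu)$ is a norm, the relaxation of the energy of voids was found by Braides, Chambolle and Solci \cite{BCS} and by Santilli and Schmidt \cite{SS}, who also derived the membrane limit. With surface stress, the surface term becomes a vectorial functional on an unknown hypersurface. Its convexity properties were investigated by Parry \cite{Par}, Fonseca \cite{Fon} and \v{S}ilhav\'y \cite{Sil09,Sil11}. The analogue of Morrey's condition \cite{Mor} is \v{S}ilhav\'y's \emph{interface quasiconvexity}: a flat, affinely deformed surface has no more energy than a curved, inhomogeneously deformed one with the same boundary. Existence of two phase equilibria is proved in \cite{Sil11} under the stronger condition of interface polyconvexity. For cracks, Ambrosio, Braides and Garroni \cite{ABG} introduced the functions with weakly differentiable traces on the jump set, and a related notion of created surface is used in \cite{HM}.

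The semicontinuity results for such free surfaces that we are aware of rest on polyconvexity, or on an ellipticity condition tested against rectifiable currents in $\R^{n+m}$; see \cite[5.1.5]{Fed} and \cite{Sil09}. The projection of such a current to $\R^n$ may cross itself, so it need not be the surface of any body. The basic question is whether quasiconvexity in the bulk and on the surface is both necessary and sufficient for lower semicontinuity. In a related model of surface elasticity it is recorded as unresolved in \cite{HSK}.

In the first part of this paper we answer this question for \eqref{eq:intro}. Theorem~\ref{thm:relax} shows, in every dimension, that the $L^1$-relaxation of $\E$ is obtained by replacing
\[
W\ \text{ by its quasiconvex envelope }W\qc,\qquad f\ \text{ by its interface quasiconvex envelope }f\iq .
\]
The envelope $f\iq$ is defined by a cell formula that involves only smooth maps and polyhedral sets, and it does not depend on $W$. In particular, $\E$ is lower semicontinuous exactly when $W=W\qc$ and $f=f\iq$. The same holds for two elastic phases separated by a coherent interface. We compute $f\iq$ for a neo-Hookean surface and find that the surface wrinkles beyond an explicit threshold.

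The central point is Theorem~\ref{thm:cell}: rough bodies, with infinitely many cracks and holes, do no better in the cell problem than regular ones. The polyhedral approximation of currents does not give this, because it does not keep the reference surface embedded. We rebuild the surface over the skeleta of a fine grid, with the following two ingredients.

A) On two-dimensional faces embeddedness is a real obstruction, since the ends of the surface must be joined by disjoint curves. Lemma~\ref{lem:planar} shows that a pairing without crossings exists at a cost controlled by the surface energy alone. The proof uses an algebra of Sobolev stream functions attached to the graph of $y$. It needs $\nabla y\in L^p$ with $p>2$, and the statement is false for $p<2$.

B) On faces of higher dimension there is no obstruction. Superfluous sheets can be cancelled along embedded handles (Lemma~\ref{lem:fill}). This adapts an idea of White \cite{Whi} and Gromov \cite{Gro}.

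The lower bound then follows by the blow-up method \cite{FM}, carried out in $\R^n\times\R^m$ so that the two lips of a crack are separated.

In the second part we derive the membrane limit (Theorem~\ref{thm:membrane}). The bulk density is that of Le Dret and Raoult \cite{LR}. The edges of holes and the lips of cracks become elastic strings with an explicit convex energy.

We assume throughout that $p>2$ and that $f$ controls the area of the graph of the trace, so our results complement those of \cite{BCS,SS} and do not contain them. We work on the states for which \eqref{eq:intro} accounts for the whole boundary of the graph. This excludes, for example, traces with a Cantor part, and we do not compute the energy of such singular parts. They cannot arise under a bound on $\nabla y$, and in that case we also obtain minimizers (Proposition~\ref{prop:compact}).

\section{Graphs with boundary and surface energies}\label{sec:graphs}

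We follow \cite{AFP} for functions of bounded variation and \cite{Fed,GMS} for currents. Let $n\ge2$, $m\ge1$, $p>2$, and let $\Omega\subset\R^n$ be bounded and open. Points of $\R^n\times\R^m$ are written $(x,z)$, with projections $\pi_x$ and $\pi_z$. When a measure or a current on the product is evaluated on, or restricted to, a set $B\subset\R^n$, we mean $B\times\R^m$. We write $N_\delta(K)$ for the open $\delta$-neighbourhood of $K$.

A \emph{state} is a pair $(y,S)$, where $S\subset\Omega$ has finite perimeter, $y\in GSBV^p(\Omega;\R^m)\cap L^1$, and all minors of $\nabla y$ are integrable on $S$. The last condition is automatic if $p\ge\min\{m,n\}$. States converge if $y$ and $\chi_S$ converge in $L^1$. The graph of a state and its boundary in $\Omega\times\R^m$ are the currents
\[
G(y,S)(\omega)=\int_S(\mathrm{id},y)^*\omega,\qquad T(y,S)=\partial G(y,S).
\]
A \emph{lip} is a pair $(x,\nu)$ such that either $x\in\Omega\cap\partial^*S$ and $\nu$ is the outer normal, or $x\in J_y\cap S^1$ and $\nu=\pm\nu_y(x)$. Its solid side is the side of $-\nu$, and $y^\nu(x)$ is the trace of $y$ from that side. Different lips have different \emph{lifts} $(x,y^\nu(x))$. Integrals over the lips are taken with respect to $\Hn$, so that a crack is counted twice.

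A \emph{patch} consists of a hypersurface $\Gamma$ that is a $C^1$ graph in suitable coordinates, a compact set $K\subset\Gamma\cap\Omega$, and a map $g\in C_c^1(\R^n;\R^m)$, such that every $x\in K$, with the upward normal of $\Gamma$, is a lip with trace $g(x)$. We put $\hat K=\{(x,g(x)):x\in K\}$. The following fact is in the spirit of \cite{ABG}.

\begin{lemma}\label{lem:structure}
Let $T=T(y,S)$ satisfy
\begin{equation}\label{eq:novertical}
\M(T)<\infty,\qquad \|T\|(N)=0\ \text{ whenever }\Hn(N)=0 .
\end{equation}
Then almost all lips are covered by countably many patches with disjoint sets $\hat K$, and $T$ is the sum of the currents of integration over these sets.
\end{lemma}

\begin{proof}
By the boundary rectifiability theorem, $T$ is integer rectifiable. By the area formula, the set where $\pi_x$ is not injective on the tangent plane has an $\Hn$-null projection. Hence $T$ is carried by countably many $C^1$ graphs over $C^1$ hypersurfaces. For $\phi\in C_c^\infty(\Omega\times\R^m)$ the derivative of $\chi_S\phi(x,y)\in SBV(\Omega)$ has integral zero. This means
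\[
T(\phi\,\iota_{e_i}\mathrm{d}x)=\int_{\rm lips}\phi(x,y^\nu)\,\nu_i\dd\Hn,\qquad i=1,\dots,n,
\]
which identifies the carrier, the orientation and the multiplicity of $T$.
\end{proof}

Under \eqref{eq:novertical} the tangential gradient $\nabla^\tau y^\nu=\nabla g\,(I-\nu\otimes\nu)$ is therefore defined at almost every lip, and $\M(T)$ is the integral of $\mathsf a(\nabla^\tau y^\nu)$, where $\mathsf a(A)=\det(I+A^TA)^{1/2}$.

We assume that $f$ is continuous on $\{(A,\nu)\in\R^{m\times n}\times\mathbb S^{n-1}:A\nu=0\}$ and that
\begin{equation}\label{eq:fgrowth}
\bar c\,\Lambda(A)\le f(A,\nu)\le\bar C\,\Lambda(A),\qquad
\Lambda(A)=1+\sum_{j=1}^{n-1}|{\textstyle\bigwedge_j}A|^{q_j},
\end{equation}
with $\bar c>0$ and $q_1\ge\dots\ge q_{n-1}\ge1$. Here $\bigwedge_jA$ is the array of $j\times j$ minors. This includes the growth of the area $\mathsf a(A)$ and the growth $1+|A|^q$ with $q\ge n-1$. In all cases $f\ge c\,\mathsf a$. We set
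\[
\Su(y,S)=\int_{\rm lips}f(\nabla^\tau y^\nu,\nu)\dd\Hn .
\]
Through the lifts this defines a measure $\Su(y,S;\cdot)$ on $\Omega\times\R^m$. A state is \emph{admissible} if it satisfies \eqref{eq:novertical} and $\Su(y,S)<\infty$. The set of admissible states is $\X(\Omega)$.

\begin{lemma}\label{lem:operations}
Let $(y,S)\in\X(\Omega)$, let $g$ be Lipschitz and let $F$ have finite perimeter.
\begin{itemize}
\item[(i)] $(g,F)$ is admissible.
\item[(ii)] If $\Phi\in C^1(\R^n\times\R^m;\R^m)$ has bounded derivative, then $(\Phi(\cdot,y),S)$ is admissible. Its lips are lips of $(y,S)$. The energy density of a lip grows at most by a factor depending on $|D\Phi|$ at its lift.
\item[(iii)] If $F\subset S$ and $y=g$ on $F$, then $(y,S\setminus F)$ is admissible. Almost every lip of this state is either an old lip whose solid side is not in $F$, or lies on $\partial^*F$, has trace $g$, and has its normal pointing into $F$.
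\end{itemize}
\end{lemma}

\begin{proof}
Mollifying $g$ gives $(\pi_x)_\#\|T(g,F)\|\le C|D\chi_F|$, whence (i). In (ii) the new graph is the push-forward of the old one under $(x,z)\mapsto(x,\Phi(x,z))$. The new tangential gradient $A'$ satisfies $|\bigwedge_jA'|\le C(1+\sum_{i\le j}|\bigwedge_iA|)$, so $\Lambda(A')\le C\Lambda(A)$. In (iii) we have $G(y,S\setminus F)=G(y,S)-G(g,F)$. A lip that is not old lies in $S^1\setminus J_y$ and has $F$ on its other side.
\end{proof}

We use three classical results. The first is due to Kristensen \cite{Kri}.

\begin{theorem}\label{thm:Kristensen}
Let $V$ be quasiconvex with $-C\le V(X)\le C(1+|X|^p)$. If $u_k\to u$ in $L^1$, $u_k\in GSBV^p(\Omega;\R^m)$, and $\|\nabla u_k\|_{L^p}+\Hn(J_{u_k})$ is bounded, then $\liminf_k\int_\Omega V(\nabla u_k)\ge\int_\Omega V(\nabla u)$.
\end{theorem}

The second is the deformation theorem \cite[4.2.9]{Fed}, in the case where no boundary term occurs because the projections in its proof leave the skeleton fixed.

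\begin{theorem}\label{thm:FF}
Let $X^i$ denote the $i$-skeleton of a cubical grid of mesh $\ell$ in $\R^m$. If $c$ is a compactly supported integral $j$-current and $\partial c$ is supported in $X^{j-1}$, then $c=c^*+\partial R$. Here $c^*$ is a finite integer combination of $j$-cells, $R$ is integral, $\M(c^*)\le C\M(c)$ and $\M(R)\le C\ell\,\M(c)$.
\end{theorem}

The third is Smirnov's decomposition \cite{Smi}.

\begin{theorem}\label{thm:Smirnov}
A normal $1$-current $X$ in Euclidean space can be written as $X_0+\int[\gamma]\dd\lambda(\gamma)$, where $\partial X_0=0$ and $\lambda$ is a finite measure on Lipschitz arcs, in such a way that $\|X\|=\|X_0\|+\int\|[\gamma]\|\dd\lambda$ and $\|\partial X\|=\int\|\partial[\gamma]\|\dd\lambda$.
\end{theorem}

We now define the envelope. Let $H_\nu=\{x\cdot\nu<0\}$, and let $Q_\nu$ be an open unit cube centred at $0$ with two faces normal to $\nu$. A \emph{competitor} for $(A,\nu)$ is a state $(y,S)\in\X(Q_\nu)$, with $y$ bounded, that agrees with $(Ax,H_\nu)$ near $\partial Q_\nu$. We extend it in this way to $\R^n$. Set
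\begin{equation}\label{eq:fiq}
f\iq(A,\nu)=\inf\{\Su(y,S):(y,S)\text{ a competitor, $y$ smooth, $S$ polyhedral}\}.
\end{equation}
By Reshetnyak's continuity theorem one may equally use sets with smooth boundary. We call $f$ \emph{interface quasiconvex} if $f=f\iq$. This is the inequality of \cite{Sil11}, required only for test surfaces that stay in the cube.

Clearly $f\iq\le f$, and packing small cubes shows that the choice of $Q_\nu$ is irrelevant. Rotating a fixed competitor and adding a linear map shows that $f\iq$ is upper semicontinuous. The boundary datum $Ax$ may be replaced by $(A+b\otimes\nu)x$: one adds $b\,(x\cdot\nu)\zeta(x)$ to $y$, where $\zeta=1$ near $\partial Q_\nu$ and $\zeta=0$ near $\overline{\partial S\setminus\partial H_\nu}$. We write $\Su\iq$ for the surface energy with density $f\iq$.

The next lemma replaces most of a rough surface by an optimal microstructure. In doing so it opens the cracks into thin voids.

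\begin{lemma}\label{lem:surgery}
Let $(y,S)\in\X(\Omega)$ and $\eps>0$. There is $(y',S')\in\X(\Omega)$ with the following properties.
\begin{itemize}
\item[(i)] $y'=\Phi(\cdot,y)$, where $\Phi$ is $C^1$ and $\Phi(x,z)=z$ outside a compact subset of $\Omega\times\R^m$. Moreover $S'\subset S$, $S\setminus S'\Subset\Omega$, and $\|y'-y\|_{L^\infty}+\|\nabla y'-\nabla y\|_{L^p}+|S\setminus S'|<\eps$.
\item[(ii)] $\Su(y',S')\le\Su\iq(y,S)+\eps$.
\item[(iii)] Apart from lips of total energy less than $\eps$, all lips of $(y',S')$ lie in the intersection of $\partial^*S'$ with a finite union of hyperplanes.
\end{itemize}
\end{lemma}

\begin{proof}
Choose finitely many patches, with disjoint sets $\hat K$, that carry all the energy except for $\eps/2$. The modification belonging to a patch will affect only points $x$ with $(x,y(x))$ close to $\hat K$. It therefore suffices to treat one patch with arbitrarily small errors. Let $\Gamma=\{x_n=\gamma(x')\}$. We will choose parameters $\delta$, $w$ and a neighbourhood $U$, in this order. A quantity is called negligible if it becomes arbitrarily small when they are chosen small.

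Let $\eta$ be a smooth cut-off, supported in $N_{3\delta}(\hat K)$, equal to $1$ on $N_{2\delta}(\hat K)$, with $|\nabla\eta|\le C/\delta$. By the coarea formula there is $t\in(\delta,2\delta)$ for which
\[
E=\{x\in S:\dist((x,y(x)),\hat K)<t\}\subset N_{2\delta}(K)
\]
has finite perimeter. Let $\gamma_w$ be piecewise affine with $\gamma-w<\gamma_w<\gamma$ and $|\nabla\gamma_w-\nabla\gamma|<w$ on the region in question. After a small vertical translation, its graph $\Pi$ is a null set for $\Su(y,S;\cdot)$ and for $|D\chi_E|$.

Almost every $x_0\in\Pi\cap N_{3\delta}(K)$ is interior to a facet and is a Lebesgue point of $f\iq(\nabla^\tau g,\nu)$. Take an almost optimal competitor in \eqref{eq:fiq} for this point, with deformation of the form $\nabla g(x_0)x+\varphi_0(x)$. Tile the midplane of a small cube of side $\rho$ about $x_0$ with $j^{n-1}$ copies, scaled by $\rho/j$, and add the scaled copies of $\varphi_0$ to $g$. Since $\nabla g$ and $f$ are continuous, the energy in the cube exceeds the integral of $f\iq$ over the midplane by an arbitrarily small multiple of $\rho^{n-1}$, uniformly in $j$.

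By Vitali's theorem, finitely many disjoint cubes of this kind cover $\Pi\cap N_{3\delta}(K)$ up to arbitrarily small measure. We fix them and take $j$ large. For every neighbourhood $U$ of $\Pi$ we obtain a polyhedral set $H$, equal to $\{x_n<\gamma_w\}$ outside $U$, and $\varphi\in C_c^\infty(U;\R^m)$ with $|\varphi|\le\delta$ and $|\nabla\varphi|\le L$, where $L$ does not depend on $U$. Since $f\iq$ is upper semicontinuous and $\Hn(\Gamma\cap\overline{N_{3\delta}(K)}\setminus K)\to0$,
\begin{equation}\label{eq:micro}
\int_{\partial H\cap N_{2\delta}(K)}f(\nabla^\tau(g+\varphi),\nu_H)\dd\Hn\le\int_Kf\iq(\nabla^\tau g,\nu)\dd\Hn+\text{negligible}.
\end{equation}
Now put
\[
\Phi(x,z)=z+\eta(x,z)\big(g(x)+\varphi(x)-z\big),\qquad F=(E\cap\{x_n<\gamma\})\setminus H,\qquad S'=S\setminus F .
\]
We have $y'=g+\varphi$ on $E$, so $(y',S')$ is admissible by Lemma~\ref{lem:operations}. Also $|D\Phi|\le C+L\chi_U$, with $C$ depending only on the patch. This gives (i).

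The lips of the patch have their solid side in $F$ and disappear. Any other old lip that is changed has its lift in $N_{3\delta}(\hat K)\setminus\hat K$. Their new energy is at most
\[
C\,\Su(y,S;N_{3\delta}(\hat K)\setminus\hat K)+C(L)\,\Su(y,S;U),
\]
which is negligible. The new lips have trace $g+\varphi$, and those on $\partial H$ are estimated by \eqref{eq:micro}. The rest lie on $\Gamma\cap N_{2\delta}(K)\setminus K$ or on $\partial^*E\cap\{\gamma-2w<x_n<\gamma\}$. These sets have negligible measure. The energy density on them is at most $C$ outside $U$, and the contribution $C(L)|D\chi_E|(U)$ of $U$ is negligible. This proves (ii) and (iii).
\end{proof}

\begin{lemma}\label{lem:lipschitz}
Every competitor for $(A,\nu)$ with Lipschitz deformation satisfies $\Su\iq(y,S)\ge f\iq(A,\nu)$. Moreover $f\iq(A,\nu)\le C\,\mathsf a(A)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:surgery} preserves the class of Lipschitz competitors. For the first claim it thus suffices to show $\Su(y,S)\ge f\iq(A,\nu)$. Take finitely many patches whose union $K$ covers most of $\partial^*S$, and apply the map $\Phi$ of the last proof with $\varphi=0$. Since $y$ is continuous, $\Phi(\cdot,y)$ is $C^1$ near $K$. Its mollifications on a sufficiently small scale have energy on $\partial^*S$ at most
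\[
\Su(y,S)+\delta+C(\Lip y)\,\Hn(Q_\nu\cap\partial^*S\setminus K)+C'\,\Hn(\partial^*S\cap N_{4\delta}(K)\setminus K),
\]
where $C'$ is independent of $\delta$. So we may assume that $y$ is smooth. We then approximate $S$ in perimeter by polyhedral sets equal to $H_\nu$ near $\partial Q_\nu$, and use Reshetnyak's continuity theorem.

For the second claim let $\lambda_1\ge\dots\ge\lambda_{n-1}$ be the singular values of $A$ on $\nu^\perp$, and let $s\ge1$. Keep $y=Ax$ and replace $\partial H_\nu$ by a fine sawtooth with slopes $\pm\sqrt{s^2-1}$ in the first principal direction, cut off near $\partial Q_\nu$. The first claim gives
\begin{equation}\label{eq:corrugation}
f\iq(A,\nu)\le\tfrac s2\big(f\iq(A_+,\nu_+)+f\iq(A_-,\nu_-)\big),
\end{equation}
where $A_\pm$ have singular values $\lambda_1/s,\lambda_2,\dots,\lambda_{n-1}$. After at most $n-1$ such steps all singular values are at most $1$. Hence $f\iq(A,\nu)\le C\prod_i\max\{1,\lambda_i\}\le C\,\mathsf a(A)$.
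\end{proof}

\section{Rough and regular competitors}

This section proves the following theorem.

\begin{theorem}\label{thm:cell}
Every competitor $(y,S)$ for $(A,\nu)$ satisfies $\Su(y,S)\ge f\iq(A,\nu)$.
\end{theorem}

We begin in the plane. A pairing of cyclically ordered points is \emph{non-crossing} if no two pairs interlace.

\begin{lemma}\label{lem:planar}
Let $(y,S)$ be a state on a square $\sigma$, with $y$ bounded. Suppose that its graph satisfies $\partial G=T+G_\partial$ in $\R^2\times\R^m$, where $\M(T)<\infty$ and $G_\partial$ is the sum of the graphs of $W^{1,p}$ maps over $N$ non-overlapping, positively oriented arcs of $\partial\sigma$. Let $z_1,\dots,z_{2N}$ be the values at the ends of the arcs, in cyclic order. Then there is a non-crossing pairing of the ends with
\[
\sum_{\text{\rm pairs }\{l,l'\}}|z_l-z_{l'}|\le m\,\M(T).
\]
\end{lemma}

\begin{proof}
Write $T_0$ for the given current $T$. We identify $\sigma$ with the unit disc by a bi-Lipschitz map, still measuring the mass of $T_0$ in the original coordinates. Let $B$ be the closed disc of radius $2$. To each arc we attach a trapezoid in polar coordinates whose outer side, on $\partial B$, spans the middle half of the angle. We extend the boundary map to it by rescaling the angle. Denoting the extended objects by the same letters, we have $\partial G=T+G_\partial$ with $G_\partial$ lying over $\partial B$. The ends $x_1,\dots,x_{2N}$ are now distinct. The current $T$ is the sum of $T_0$ and of the lifts of the lateral sides, along which $z$ is constant.

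\smallskip\noindent\emph{Step 1: an algebra of stream functions.}
Functions $w\in W^{1,p}(B)$ are continuous, and $G\res\mathrm dw$ has finite mass because $\nabla w,\nabla y\in L^2$. Approximation by smooth functions gives $\partial(wG)=w\,\partial G-G\res\mathrm dw$. Thus $\partial(G\res\mathrm dw)=\partial(wT)$ over the open disc. Let $\A$ be the space of those $w$ for which this current vanishes there. The condition is local. It forces $w$ to be constant on each lateral side, so that
\begin{equation}\label{eq:commute}
\partial(wT)=w\,\partial T\quad\text{in }\R^2\times\R^m .
\end{equation}
On any open set where both $w$ and $w'$ satisfy the condition, the same approximation yields
\[
\partial\big(G\res\mathrm d(ww')\big)=-G\res(\mathrm dw\wedge\mathrm dw'+\mathrm dw'\wedge\mathrm dw)=0 .
\]
Hence $\A$ is an algebra. Identity \eqref{eq:commute} is stable under bounded pointwise convergence. It follows that $\A$ is closed under composition with smooth functions.

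\smallskip\noindent\emph{Step 2: the pairing.}
Call two ends equivalent if every function in $\A$ takes the same value at both. Choose $w\in\A$ that takes different values on different classes. Let $w_0$ be the distance from the union of the unit disc and the lateral sides. Then $w_0\in\A$, since $w_0T=0$.

Fix a class $\mathcal C$ and put $u=(w-w(\mathcal C))^2+w_0\in\A$. Let $U_\delta$ be the component of $\{u<\delta\}$ in $B$ that contains a fixed point of $\mathcal C$. Let $\psi_\delta=\chi_{U_\delta}\zeta(u/\delta)$, where $\zeta$ is a smooth cut-off equal to $1$ near $0$ and to $0$ on $[\frac12,\infty)$. By locality $\psi_\delta\in\A$, and therefore $\mathcal C\subset U_\delta$. The set
\[
Z=\bigcap_{\delta>0}U_\delta=\bigcap_{\delta>0}\overline{U_\delta}
\]
is compact and connected, and $Z\cap\partial B=\mathcal C$. Since $w$ is constant on $Z$, the sets $Z$ of different classes are disjoint. Consequently different classes do not interlace.

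Let $\alpha_1,\alpha_2,\dots$ be the arcs of $\partial B\setminus\mathcal C$, and let $V_l$ be the component of $B\setminus Z$ containing $\alpha_l$. As $Z$ is connected, these components are distinct. By locality $(1-\psi_\delta)\chi_{V_l}\in\A$. Letting $\delta\to0$ we get
\begin{equation}\label{eq:Vl}
\partial(\chi_{V_l}T)=\chi_{V_l}\partial T=-\chi_{V_l}\partial G_\partial .
\end{equation}
Testing with the constant $1$ shows that $\alpha_l$ contains an even number of ends. The $\alpha_l$ are thus alternately of two types: those that begin and finish inside the given arcs, and those that begin and finish outside them. We pair the two endpoints of each $\alpha_l$ of the first type. Doing so for all classes gives a non-crossing pairing.

\smallskip\noindent\emph{Step 3: no flux passes through $Z$.}
Fix $i\in\{1,\dots,m\}$. The current $X=G\res\mathrm dz^i$ is normal, with $\partial X=-(T+G_\partial)\res\mathrm dz^i$. Decompose it by Theorem~\ref{thm:Smirnov}. We claim that for $l\ne l'$ the arcs that start over $V_l$ and finish over $V_{l'}$ form a $\lambda$-null set.

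Suppose not. Then there are compact connected sets $C_l\subset V_l$ and $C_{l'}\subset V_{l'}$, meeting $\alpha_l$ and $\alpha_{l'}$, such that the arcs from $C_l$ to $C_{l'}$ have measure $\kappa>0$. Let $Y$ be their superposition. There is no cancellation in the decomposition, so $Y=\theta X$ with $0\le\theta\le1$. Hence $Y=G\res\beta$ for the $1$-form $\beta=\theta\chi_S\,\mathrm dy^i\in L^p$, which we extend by zero to $\R^2$. The measure $\mathrm d\beta$ is supported in $C_l\cup C_{l'}$ and gives $C_l$ the mass $\pm\kappa$.

Join $C_l$ and $C_{l'}$ to infinity by radial rays outside $B$. Each component of the complement of the resulting closed set is simply connected, and one of them contains $U_\delta$ for small $\delta$. On it, $\beta=\mathrm dv$ with $v\in W^{1,p}_{\rm loc}$.

Let $x,x'\in\mathcal C$ be the endpoints of $\alpha_l$. Join them by a simple path in $U_\delta$ running through the open disc, and close it up outside $B$ alongside $\alpha_l$. This Jordan curve encloses $C_l$ but not $C_{l'}$, so the period of $\beta$ along it is $\pm\kappa$. Since $\beta=0$ outside $B$, we obtain $|v(x)-v(x')|=\kappa$. On the other hand, $G\res\mathrm dv=Y$ has no boundary over $U_\delta$. Step~1 then gives $\psi_\delta v\in\A$. This function separates $x$ from $x'$, a contradiction.

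\smallskip\noindent\emph{Step 4: the cost.}
Let $\alpha_l$ be of the first type, with values $z$ and $z'$ at its endpoints. By \eqref{eq:Vl}, the contributions of the ends inside $\alpha_l$ cancel in $(\chi_{V_l}T)(\mathrm dz^i)+(\chi_{V_l}G_\partial)(\mathrm dz^i)$. Therefore $|\partial X(V_l)|=|z^i-z'^i|$.

Put $Z^*=B\setminus\bigcup_lV_l$. By Step~3, almost every arc with exactly one endpoint over $V_l$ has the other one over $Z^*$. Since $Z^*\cap\partial B$ is finite and $z$ is constant along the lateral sides,
\[
\sum_l|\partial X(V_l)|\le\|\partial X\|(Z^*)\le\|T_0\|(Z^*).
\]
The set $Z^*$ is the union of $Z$ and of those components of its complement that do not reach $\partial B$. Since the sets $Z$ are disjoint, connected and reach $\partial B$, the sets $Z^*$ of different classes are disjoint too. Summing over the classes and over $i$ finishes the proof.
\end{proof}

\begin{remark}
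The lemma fails for $p<2$. Let $S$ consist of three sectors with a common vertex. Let $y$ be $0$-homogeneous and run through the broken lines $a_1\,0\,a_2$, $a_3\,0\,a_1$ and $a_2\,0\,a_3$ on these sectors. The boundaries over the vertex cancel, so $\M(T)$ does not depend on the $a_i$. The values at the ends are $a_1,a_2,a_3,a_1,a_2,a_3$, and no non-crossing pairing matches equal values only.
\end{remark}

A pair $(y,S)$ on a $k$-dimensional cube, or on the boundary of a $(k+1)$-dimensional cube, is called \emph{regular} if $y$ is Lipschitz and the relative topological boundary of $S$ is covered by finitely many Lipschitz images of $[0,1]^{k-1}$.

\begin{lemma}\label{lem:fill}
Let $\sigma$ be a cube of dimension $k\ge2$ and let $(y,S)$ be a regular pair on $\partial\sigma$. Let $c$ be a compactly supported integral $(k-1)$-current in $\R^m$ with $\partial c=-y_\#\partial[S]$. If $k=2$, let $\kappa$ be the cost $\sum|z_l-z_{l'}|$ of some non-crossing pairing of the ends of $S$. If $k\ge3$, let $\kappa=0$. For every $\eps>0$ the pair has a regular extension to $\sigma$ whose oriented interface $\Sigma$ satisfies
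\[
\int_\Sigma|{\textstyle\bigwedge_{k-1}}\nabla^\tau y|\dd\mathcal H^{k-1}\le C(\M(c)+\kappa)+\eps,\qquad y_\#[\Sigma]-c=\partial R,\quad\M(R)\le\eps,
\]
with $R$ integral and $C=C(k,m)$.
\end{lemma}

\begin{proof}
Let $k=2$. Join paired ends by disjoint polygonal arcs. These arcs bound an extension of $S$. Map each of them monotonically onto the segment between the two end values, and let $c'$ be the image chain. Apply Theorem~\ref{thm:FF} with small $\ell$ to the cycle $c-c'$. This gives finitely many closed polygons of total length at most $C(\M(c)+\kappa)$. For each polygon, exchange solid and void in a new small disc and map its boundary onto the polygon with the proper orientation. Finally extend $y$ as a Lipschitz map.

Let $k\ge3$ and $j=k-1$. The assertion is invariant under bi-Lipschitz changes of the domain, so we let $\sigma$ be the ball of radius $2$. We use a grid of small mesh $\ell$ in $\R^m$, with the convention $X^i=\R^m$ for $i\ge m$.

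\smallskip\noindent\emph{Step 1.}
Let $\varrho$ be the standard retraction onto $X^{j-1}$ of the complement of the dual $(m-j)$-skeleton \cite[4.2.6]{Fed}. Its derivative is bounded by $C\ell$ divided by the distance from that skeleton, and the $(j-1)$-th power of this bound is locally integrable. The compact set $y(\partial S)$ has finite $\mathcal H^{j-1}$ measure. Averaging over translations of the grid, we may thus assume that it avoids the dual skeleton and that $\int_{\partial S}|D\varrho(y)|^{j-1}\dd\mathcal H^{j-1}$ is bounded independently of $\ell$.

Let $y_1$ be a Lipschitz map on $\partial\sigma$ equal to $\varrho\circ y$ on a neighbourhood $U$ of $\partial S$. On the shell $1\le|x|\le2$ extend $S$ radially and interpolate linearly between $y$ and $y_1$. The image of this part of the interface has area $O(\ell)$. On the unit sphere, switch from $S$ to a set $S_1$ with smooth boundary such that $S\triangle S_1$ and $\partial S_1$ are contained in $U$. The additional interface $S\triangle S_1$ is mapped into $X^{j-1}$ and contributes no area.

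Let $h$ be the image chain of the interface constructed so far. Then $\M(h)=O(\ell)$, and $\partial(c-h)=-(y_1)_\#\partial[S_1]$ is supported in $X^{j-1}$. Let $c^*$ be the cellular chain given by Theorem~\ref{thm:FF} for $c-h$. It remains to extend $(y_1,S_1)$ to the unit ball with image chain $c^*$ and image area $\M(c^*)$.

\smallskip\noindent\emph{Step 2.}
Extend $S_1$ to a set whose interface $\Sigma_1$ is a nonempty smooth compact hypersurface, transversal to the unit sphere. As $k\ge3$, we can make $\Sigma_1$ connected by joining components with thin tubes. Since $X^j$ is $(j-1)$-connected, $y_1|_{\partial\Sigma_1}$ has a Lipschitz extension $\Sigma_1\to X^j$. Its image chain differs from $c^*$ by a cellular cycle, that is, by a sum of boundaries of $(j+1)$-cells. Wrapping small discs of $\Sigma_1$ around these boundaries makes the image chain equal to $c^*$.

Smooth the map over the middle of each $j$-cell, choose a regular value there, and expand a small neighbourhood of this value over the whole cell. After this, finitely many disjoint discs of $\Sigma_1$ are mapped homeomorphically onto $j$-cells, and the rest of $\Sigma_1$ is mapped into $X^{j-1}$.

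Suppose that two discs cover the same cell $\tau$ with opposite orientations. Remove them and join the two holes by a thin embedded tube that runs along one side of the connected hypersurface $\Sigma_1$. The result is again connected and is again the interface of a set. The two ends of the tube are mapped to the sphere $\partial\tau$ with degrees that add up to zero. By Hopf's theorem the map extends over the tube with values in $\partial\tau$. We repeat this until no such pair of discs is left. The image area is then $\M(c^*)$. We extend the map to the ball as a Lipschitz map and take $\ell$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
Fix $\eps>0$. The constants $C$ depend only on $n$, $m$ and $f$. After raising the energy by at most $\eps$, we may assume that $(y,S)$ has property (iii) of Lemma~\ref{lem:surgery}. Write $G$ and $T$ for its graph and boundary.

\smallskip\noindent\emph{Step 1: the flat part.}
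Let $Q'\subset Q_\nu$ be a closed concentric cube such that the state equals $(g_0,H_0)=(Ax,H_\nu)$ near the closure of $B_0=\R^n\setminus Q'$. Almost every lip that is not exceptional in (iii) is a density point of a patch $K\subset\partial^*S$ lying in the boundary of a half-space $H$. At almost every such point, the lips over $B_\rho\setminus K$ have energy $o(\rho^{n-1})$. In that ball, $T-T(g,H)$ therefore has mass $o(\rho^{n-1})$, and the two energies differ by $o(\rho^{n-1})$.

Vitali's theorem gives open balls $B_1,\dots,B_I$ with disjoint closures in the interior of $Q'$, half-spaces $H_i$ and $C^1$ maps $g_i$ as follows. With
\[
P=\sum_{i\ge0}T(g_i,H_i)\res B_i,\qquad T'=T-P,\qquad L_i=(1+\Lip g_i)^{n-1},
\]
we have
\begin{gather}
\|T\|\Big(\R^n\setminus\bigcup_{i\ge0}B_i\Big)+\sum_{i\ge1}L_i\|T'\|(B_i)\le C\eps,\label{eq:small}\\
\sum_{i\ge0}\Su(g_i,H_i;B_i\cap Q_\nu)\le\Su(y,S)+\eps.\label{eq:flat}
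\end{gather}

\smallskip\noindent\emph{Step 2: the grid.}
Consider a cubical grid of mesh $r$ in $\R^n$, with closed oriented cells. By slicing theory, almost every translate of the grid has the following properties. No vertex lies on a hyperplane $\partial H_i$. The restriction of $(y,S)$ to each cell $\sigma$ is a state, whose graph $G_\sigma$ is the slice of $G$. Finally,
\[
\partial G_\sigma=T_\sigma+G_{\partial\sigma},\qquad\partial T_\sigma=-T_{\partial\sigma},
\]
where $T_\sigma=P_\sigma+T'_\sigma$ is the suitably oriented slice of $T$. The subscript $\partial\sigma$ denotes the signed sum over the facets of $\sigma$. Summing over all faces $\tau$ of $\sigma$ of positive dimension, including $\sigma$, we set
\[
\mu'_\sigma=\sum_\tau r^{\dim\sigma-\dim\tau}\M(T'_\tau),\qquad
\mu_\sigma=\mu'_\sigma+\sum_\tau r^{\dim\sigma-\dim\tau}\M(P_\tau).
\]
An $n$-cube $\sigma$ is \emph{good} if it lies in $B_0$, or if it lies in some $B_i$, meets $\partial H_i$ and satisfies $\mu'_\sigma<r^{n-1}$. Faces of good cubes are good. All other cells are \emph{bad}, and there are finitely many of them.

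On the edges of a good cube $T'_\tau=0$, because its mass is an integer smaller than $1$. Hence $\chi_S-\chi_{H_i}$ is constant on the $1$-skeleton of the cube. The constant is zero: this is clear for $i=0$, and otherwise the cube has vertices on both sides of $\partial H_i$.

A bad $n$-cube in $B_i$ satisfies $\mu_\sigma\le CL_i\mu'_\sigma$. Indeed, $\mu_\sigma-\mu'_\sigma$ is at most $CL_ir^{n-1}$, and it vanishes if $\sigma$ misses $\partial H_i$. The other bad cubes lie within distance $\sqrt n\,r$ of $\R^n\setminus\bigcup_iB_i$. For a rectifiable $(n-1)$-current $Y$ and an open set $U$, the average over translations of $\sum_{\tau\subset U}r^{n-\dim\tau}\M(Y_\tau)$ is at most $C\|Y\|(U)$. By \eqref{eq:small}, for small $r$ we can therefore fix a translate such that
\begin{equation}\label{eq:bad}
\sum_{\text{bad $n$-cubes }\sigma}\mu_\sigma\le C\eps .
\end{equation}

\smallskip\noindent\emph{Step 3: induction over the skeleta.}
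We construct a regular pair $(\tilde y,\tilde S)$ on each cell, compatible with restriction to faces, and equal to $(g_i,H_i)$ on the good cells in $B_i$. Let $\tilde T_\sigma$ be the graph over its interface in $\sigma$. We also construct integral currents $R_\sigma$ in $\R^m$, of dimension $k=\dim\sigma$, such that
\begin{gather}
(\pi_z)_\#(\tilde T_\sigma-T_\sigma)=\partial R_\sigma-R_{\partial\sigma},\label{eq:homotopy}\\
\M(\tilde T_\sigma)\le C\mu_\sigma+o(1),\qquad\M(R_\sigma)\le Cr\mu_\sigma+o(1).\label{eq:induction}
\end{gather}
Here $o(1)$ can be made arbitrarily small with the grid fixed. On good cells we will have $\M(R_\sigma)\le Cr\mu'_\sigma$.

At the vertices let $\tilde S$ agree with $S$. By Step~2 this is consistent with the choice on good cells. On a bad edge, the solid consists of finitely many intervals on which $y$ is of class $W^{1,p}$. Shorten them slightly at their ends interior to the edge. Let $\tilde y$ be Lipschitz and take the old end values at the new ends. We put $R_\sigma=0$ for $k\le1$. Then \eqref{eq:homotopy} and \eqref{eq:induction} hold on all edges.

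Let $k\ge2$ and put $c_\sigma=(\pi_z)_\#T_\sigma-R_{\partial\sigma}$. By \eqref{eq:homotopy} on the facets,
\[
\partial c_\sigma=-(\pi_z)_\#\tilde T_{\partial\sigma},\qquad\M(c_\sigma)\le C\mu_\sigma+o(1).
\]
If $\sigma$ is good, then $\tilde T_\sigma=P_\sigma$, and $(\pi_z)_\#P_\sigma-c_\sigma$ is a $(k-1)$-cycle of mass at most $C\mu'_\sigma\le Cr^{k-1}$. By the isoperimetric inequality it has a filling $R_\sigma$ of mass at most $C(\mu'_\sigma)^{k/(k-1)}\le Cr\mu'_\sigma$.

If $\sigma$ is bad, apply Lemma~\ref{lem:fill} to $c_\sigma$. For $k=2$, the ends of $\tilde S\cap\partial\sigma$ have the same cyclic order and the same values as those of $G_{\partial\sigma}$. Hence Lemma~\ref{lem:planar} provides a pairing with $\kappa\le m\M(T_\sigma)$. Shrink the extension into the concentric cube $s\sigma$, without changing the values of the map. On $\sigma\setminus s\sigma$ use the $0$-homogeneous extension of the boundary data.

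The graph over the interface in $\sigma\setminus s\sigma$ has mass at most $Cr\sum_\tau\M(\tilde T_\tau)$, summed over the facets, and its push-forward under $\pi_z$ is zero. The graph over the interface in $s\sigma$ has mass
\[
\int_\Sigma\prod_{l=1}^{k-1}(s^2+\lambda_l^2)^{1/2}\dd\mathcal H^{k-1}\ \longrightarrow\ \int_\Sigma|{\textstyle\bigwedge_{k-1}}\nabla^\tau y|\dd\mathcal H^{k-1}\qquad(s\to0),
\]
where $y$ and $\Sigma$ are those of Lemma~\ref{lem:fill} and the $\lambda_l$ are the singular values of $\nabla^\tau y$. For small $s$ we obtain \eqref{eq:homotopy} and \eqref{eq:induction}, with $R_\sigma$ the current $R$ of that lemma.

\smallskip\noindent\emph{Step 4: conclusion.}
The pair $(\tilde y,\tilde S)$ is a competitor with Lipschitz deformation. We apply Lemma~\ref{lem:lipschitz}, using $f\iq\le f$ on good cubes and $f\iq\le C\mathsf a$ on bad ones. By \eqref{eq:flat}, \eqref{eq:bad} and \eqref{eq:induction},
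\[
f\iq(A,\nu)\le\Su\iq(\tilde y,\tilde S)\le\Su(y,S)+\eps+C\sum_{\text{bad $n$-cubes }\sigma}\M(\tilde T_\sigma)\le\Su(y,S)+C\eps.\qedhere
\]
\end{proof}

\section{Bulk model and relaxation}

Let $W:\R^{m\times n}\to\R$ be continuous with
\begin{equation}\label{eq:Wgrowth}
\bar c|X|^p-\bar C\le W(X)\le\bar C(1+|X|^p),
\end{equation}
and let $f$ be continuous and satisfy \eqref{eq:fgrowth}. On $\X(\Omega)$ we consider
\[
\E(y,S)=\int_SW(\nabla y)\dd x+\Su(y,S),\qquad
\E^{\rm rel}(y,S)=\int_SW\qc(\nabla y)\dd x+\Su\iq(y,S).
\]

\begin{theorem}\label{thm:relax}
The $L^1$-relaxation of $\E$ on $\X(\Omega)$ is $\E^{\rm rel}$. That is, for every $(y,S)\in\X(\Omega)$:
\begin{itemize}
\item[(i)] if $(y_k,S_k)\in\X(\Omega)$ converge to $(y,S)$, then $\liminf_k\E(y_k,S_k)\ge\E^{\rm rel}(y,S)$;
\item[(ii)] there are $(y_k,S_k)\in\X(\Omega)$ converging to $(y,S)$ with $\lim_k\E(y_k,S_k)=\E^{\rm rel}(y,S)$.
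\end{itemize}
In particular, $\E$ is lower semicontinuous on $\X(\Omega)$ if and only if $W$ is quasiconvex and $f$ is interface quasiconvex.
\end{theorem}

The last assertion follows from (i) and (ii) by evaluating $\E$ and $\E^{\rm rel}$ on affine maps and half-spaces.

\begin{remark}
For two elastic phases with a coherent interface, as in \cite{Sil11}, one requires $y\in W^{1,p}(\Omega;\R^m)$ and adds a term $\int_{\Omega\setminus S}W_2(\nabla y)\dd x$, with $W_2$ like $W$. The theorem holds in this class, with $W_2\qc$ in the relaxed energy. Indeed, the bulk arguments below apply to both phases, and the recovery sequence has the form $\Phi_k(\cdot,y)$ with $\Phi_k$ Lipschitz, so it stays in $W^{1,p}$.
\end{remark}

\begin{remark}\label{rem:plane}
For $n=2$ the envelope is a convex one. Let $\tau=(-\nu_2,\nu_1)$, and define a positively $1$-homogeneous function on $(\R^2\setminus\{0\})\times\R^m$ by $\Psi(\tau,A\tau)=f(A,\nu)$. Then
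\[
f\iq(A,\nu)=\inf\Big\{\sum_j\Psi(\tau_j,a_j):\sum_j(\tau_j,a_j)=(\tau,A\tau)\Big\}.
\]
The inequality $\ge$ is Jensen's. For the converse we may assume by perturbation that no $\tau_j$ is parallel to $\tau$. Then $-\tau$ and the $\tau_j$ are the edges of a convex polygon. Attach a copy scaled by a small factor $s$ to $H_\nu$, and give $y$ the increments $sa_j$ along its edges. Lemma~\ref{lem:lipschitz} yields $f\iq(A,\nu)\le(1-s)f\iq(A,\nu)+s\sum_j\Psi(\tau_j,a_j)$.

For $n=3$ there is no such formula, even if $m=1$. Burago and Ivanov \cite{BI} constructed an integrand on $2$-planes in $\R^4$ that is elliptic for integer chains and has no convex extension to $2$-vectors. On graphs it defines a density that is interface quasiconvex but not interface polyconvex.
\end{remark}

\begin{remark}
Let $n=3$, $m\ge2$ and $f=1+|A|^2$, and let $\lambda_1\ge\lambda_2$ be the principal stretches. Although $f$ is convex in $A$, it is not interface quasiconvex:
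\[
f\iq(A,\nu)=\begin{cases}1+\lambda_1^2+\lambda_2^2&\text{if }\lambda_1^2\le1+\lambda_2^2,\\[1mm]2\lambda_1\sqrt{1+\lambda_2^2}&\text{otherwise.}\end{cases}
\]
The upper bound in the second case is \eqref{eq:corrugation} with $s=\lambda_1/\sqrt{1+\lambda_2^2}$. For the lower bound take $\nu=e_3$ and $Ax=(\lambda_1x_1,\lambda_2x_2,0,\dots)$ with $A\ne0$. Put $t=\min\{1,\lambda_1^2-\lambda_2^2\}$, $\rho=(t+\lambda_2^2)^{1/2}$ and
\[
\omega=(1-t)\,\mathrm dx_1\wedge\mathrm dx_2+\tfrac2\rho\,\mathrm dz^1\wedge(t\,\mathrm dx_2+\lambda_2\,\mathrm dz^2).
\]
On the graph of any competitor, the density of $\omega$ per unit reference area is at most
\[
1-t+\tfrac2\rho|\nabla^\tau y^1|\,(t+\lambda_2|\nabla^\tau y^2|)\le1+|\nabla^\tau y|^2 .
\]
By Stokes' theorem its integral is $1-t+2\lambda_1\rho$, which is the claimed value.
\end{remark}

For materials of limited extensibility, Theorem~\ref{thm:relax} is complemented by compactness.

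\begin{proposition}\label{prop:compact}
Let $\X_L$ be the set of $(y,S)\in\X(\Omega)$ with $|y|\le L$, $|\nabla y|\le L$ and $y=0$ outside $S$. Every sequence in $\X_L$ with bounded energy has a subsequence converging in $\X_L$. If $W$ is quasiconvex and $f$ is interface quasiconvex, then $\E$ attains its minimum on every nonempty closed subset of $\X_L$.
\end{proposition}

\begin{proof}
By compactness in $SBV$ and the weak continuity of minors \cite[Theorem~4.8 and Corollary~5.31]{AFP}, a subsequence converges to a state $(y,S)$ with the same bounds, and the graphs converge as currents. Since $f\ge c\,\mathsf a$, the boundary $T$ of the limit graph $G$ has finite mass.

Let $N\subset\Omega$ be compact with $\Hn(N)<\infty$. Covering $N$ by small balls gives Lipschitz cut-offs $\zeta_j\to\chi_N$ with $\limsup_j\int|\nabla\zeta_j|\le C\Hn(N)$. In the identity $\zeta_jT=\partial(\zeta_jG)+G\res\mathrm d\zeta_j$, the first term on the right tends weakly to zero. Hence $\|T\|(N)\le C(L)\Hn(N)$. This implies \eqref{eq:novertical} and a bound on the tangential gradients, so $(y,S)\in\X_L$. The last claim follows from Theorem~\ref{thm:relax}.
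\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax}(i)]
We may assume that the energies converge to a finite limit. Theorem~\ref{thm:Kristensen}, applied to $\chi_{S_k}y_k$ and $W\qc-W\qc(0)$, gives
\[
\liminf_k\int_{S_k}W(\nabla y_k)\dd x\ge\int_SW\qc(\nabla y)\dd x .
\]
Along a subsequence, $\Su(y_k,S_k;\cdot)$ converges weakly* to a finite measure $\mu$ on $\Omega\times\R^m$, and $\chi_{S_k}|\nabla y_k|^p\dd x$ converges to a finite measure $\beta$ on $\Omega$. Fix a patch $(\Gamma,K,g)$ of $(y,S)$, and let $\theta$ be the density of $(\pi_x)_\#(\mu\res\hat K)$ with respect to $\Hn\res K$. By Lemma~\ref{lem:structure} it suffices to prove
\begin{equation}\label{eq:density}
\theta\ge f\iq(\nabla^\tau g,\nu)\qquad\Hn\text{-a.e.\ on }K .
\end{equation}

\smallskip\noindent\emph{Step 1: choice of a point.}
For $t=1,\frac12,\frac13,\dots$ let $\theta_t$ be the density with respect to $\Hn\res K$ of
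\[
(\pi_x)_\#\big(\mu\res(\{|z-g(x)|\le3t\}\setminus\hat K)\big).
\]
The part of this set over $K$ decreases to the empty set, so $\theta_t\downarrow0$ almost everywhere. At almost every point of $K$, moreover, the $(n-1)$-dimensional blow-ups of these projected measures and of $\beta$ converge to their densities times $\Hn$ on the tangent plane. Fix such a point and take it as the origin, with $\nu=e_n$. Put
\[
A=\nabla^\tau g(0),\qquad a(x)=g(0)+Ax,\qquad Q_r=(-\tfrac r2,\tfrac r2)^n .
\]
Fix a small $\delta>0$ and a small $t$. If the origin is a crack point, we require $3t$ to be less than the size of the jump. The terms $o(\cdot)$ below refer to $r\to0$.

\smallskip\noindent\emph{Step 2: isolating one lip.}
By the coarea formula there is $t_k\in(t,2t)$ such that $E_k=S_k\cap\{|y_k-g(0)|<t_k\}$ has finite perimeter and
\[
\Hn\big(Q_r\cap\partial^*E_k\setminus(\partial^*S_k\cup J_{y_k})\big)\le\frac1t\int_{S_k\cap Q_r}|\nabla y_k|\dd x .
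\]
Since $\beta(\overline{Q_r})=O(r^{n-1})$, H\"older's inequality shows that the $\limsup_k$ of the right-hand side is $o(r^{n-1})$. The choice of $t$ and convergence in measure give $\limsup_k|(E_k\triangle H_\nu)\cap Q_r|=o(r^n)$. We can therefore choose $s_k\in(2\delta r,3\delta r)$ such that, on the top and bottom faces of the box
\[
B_k=\{|x'|_\infty<(\tfrac12-\delta)r,\ |x_n|<s_k\},
\]
the traces of $E_k$ and $H_\nu$ differ on a set whose measure has $\limsup_k$ of order $o(r^{n-1})$.

\smallskip\noindent\emph{Step 3: a competitor.}
For $j=1,2$ let
\[
\mathcal U_j=\{(x,z):|x'|_\infty<(\tfrac12-(4-j)\delta)r,\ |x_n|<j\delta r,\ |z-a(x)|<j\delta r\}.
\]
Let $\eta\in C_c^\infty(\mathcal U_2)$ be a cut-off equal to $1$ on $\mathcal U_1$, with $|\nabla\eta|\le C/(\delta r)$. Here and below $C$ may depend on $A$. Define
\[
\Phi(x,z)=a(x)+\eta(x,z)(z-a(x)),\qquad y_k'=\Phi(\cdot,y_k),\qquad S_k'=(E_k\cap B_k)\cup(H_\nu\setminus B_k).
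\]
Then $|D\Phi|\le C$. For small $r$ we have $y_k'=a$ outside $B_k$ and wherever $|y_k-g(0)|\ge t$. In particular $y'_k=a$ on $S_k\triangle S_k'$, so that
\[
G(y_k',S_k')=G(y_k',S_k)-G(a,S_k)+G(a,S_k').
\]
Thus $(y_k',S_k')$ satisfies \eqref{eq:novertical} in $Q_r$. Its lips are of two kinds.

Those of the first kind are lips of $(y_k,S_k)$ with lift in $\mathcal K=\overline{Q_r}\times\overline{B_{2t}(g(0))}$. Their energy is unchanged if the lift is in $\mathcal U_1$, and grows at most by a factor $C$ otherwise. For small $r$, the set $\hat K\cap\mathcal K\setminus\mathcal U_1$ lies over $\{|x'|_\infty\ge(\frac12-3\delta)r\}$, because $\Gamma$ and $g$ are $C^1$. The $\limsup_k$ of their energy is therefore at most
\[
\mu(\mathcal K)+C\mu(\mathcal K\setminus\mathcal U_1)\le(\theta+C\delta\theta+C\theta_t+o(1))\,r^{n-1}.
\]
Those of the second kind have trace $a$. They lie on $\partial^*E_k\setminus(\partial^*S_k\cup J_{y_k})$, on $\partial B_k$, or on $\partial H_\nu\setminus B_k$. By Step~2 the $\limsup_k$ of their energy is at most $(C\delta+o(1))r^{n-1}$.

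After translation and rescaling, $(y_k',S_k')$ is a competitor for $(A,\nu)$. Theorem~\ref{thm:cell} gives
\[
f\iq(A,\nu)\le\theta+C\delta(1+\theta)+C\theta_t+o(1).
\]
Letting $r\to0$ and then $t,\delta\to0$ proves \eqref{eq:density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax}(ii)]
Fix $\eps>0$. Almost every $x_0\in S$ is a density point of $S$ and an $L^p$-Lebesgue point of $\nabla y$. Since the surface energy is singular with respect to Lebesgue measure, we may also assume $\Su(y,S;Q_r(x_0))=o(r^n)$. Choose $\varphi\in C_c^\infty(Q_1;\R^m)$ with
\[
\int_{Q_1}W(\nabla y(x_0)+\nabla\varphi)\dd x<W\qc(\nabla y(x_0))+\eps,
\]
and add $r\varphi((x-x_0)/r)$ to $y$. For small $r$ the perturbation is uniformly smaller than $\eps$, and the new bulk energy in the cube is at most $\int_{S\cap Q_r(x_0)}W\qc(\nabla y)\dd x+2\eps r^n$. By Lemma~\ref{lem:operations}(ii), the new surface energy in the cube is at most $\eps r^n$.

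We do this in finitely many disjoint cubes that cover a sufficiently large part of $S$. This produces an admissible state $(y_1,S)$ with $\|y_1-y\|_{L^\infty}\le\eps$ and
\[
\int_SW(\nabla y_1)\dd x+\Su\iq(y_1,S)\le\E^{\rm rel}(y,S)+C\eps .
\]
Now apply Lemma~\ref{lem:surgery} to $(y_1,S)$ with a sufficiently small parameter. The bulk term is continuous under strong convergence of gradients, so $\E(y',S')\le\E^{\rm rel}(y,S)+C\eps$. Together with (i) this proves the claim.
\end{proof}

\section{Membrane limits}

Let $n=m=3$, let $\omega\subset\R^2$ be bounded and open, and let $\Omega_h=\omega\times(0,h)$. With $W$ and $f$ as before, consider $\E_h=h^{-1}\E$ on $\X(\Omega_h)$. As in \cite{SS}, the outer faces of the film carry no energy. We say that $(y_h,S_h)$ converges to $(u,S)\in\X(\omega)$ if $y_h(x',hx_3)\to u(x')$ and $\chi_{S_h}(x',hx_3)\to\chi_S(x')$ in $L^1(\omega\times(0,1))$.

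For a unit vector $\nu\in\R^2$ put $\tau=(-\nu_2,\nu_1)$. Given $A\in\R^{3\times2}$ with $A\nu=0$, a tilt $v\in\R^2$ and a vector $b\in\R^3$, let $N=(\tau,0)\times(v,1)$ and
\[
\hat f(A,\nu;v,b)=|N|\,f\big(\hat A,N/|N|\big),\qquad\text{where }\hat A(\tau,0)=A\tau,\quad\hat A(v,1)=b,\quad\hat AN=0 .
\]
The reduced densities are
\[
W_0(X)=\inf_{b}W(X\,|\,b),\qquad f_0(A,\nu)=\inf_{v,b}\hat f(A,\nu;v,b).
\]
In the second infimum we may take $v\perp\tau$, and then $\hat f\ge c(1+|A|^{q_1}+|v|+|b|)$. Hence both infima are attained at locally bounded points, and $W_0$ and $f_0$ are continuous. They satisfy \eqref{eq:Wgrowth} and \eqref{eq:fgrowth} in dimension two. Let $\E_0$ be the energy on $\X(\omega)$ with these densities. Its relaxation is
\[
\E_0^{\rm rel}(u,S)=\int_SW_0\qc(\nabla u)\dd x'+\int_{\rm lips}f_0\iq(\nabla^\tau u^\nu,\nu)\dd\mathcal H^1,
\]
where $f_0\iq$ is the convex envelope of Remark~\ref{rem:plane}.

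\begin{theorem}\label{thm:membrane}
Let $h_k\to0$ and $(u,S)\in\X(\omega)$.
\begin{itemize}
\item[(i)] If $(y_k,S_k)\in\X(\Omega_{h_k})$ converge to $(u,S)$, then $\liminf_k\E_{h_k}(y_k,S_k)\ge\E_0^{\rm rel}(u,S)$.
\item[(ii)] There are $(y_k,S_k)\in\X(\Omega_{h_k})$ converging to $(u,S)$ with $\lim_k\E_{h_k}(y_k,S_k)=\E_0^{\rm rel}(u,S)$.
\end{itemize}
\end{theorem}

\begin{remark}
For $f=1+|A|^2$, an edge with stretch $\lambda$ has limit energy $1+\lambda^2$ per unit length if $\lambda\le1$, and $2\lambda$ if $\lambda\ge1$. A stretched edge is thus charged in proportion to its deformed length.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:membrane}(i)]
For almost every $t\in(0,1)$, let $(y_k^t,S_k^t)$ be the restriction of $(y_k,S_k)$ to the plane $x_3=h_kt$. Its graph and the boundary of its graph are the slices of $G(y_k,S_k)$ and $T(y_k,S_k)$. Hence it satisfies \eqref{eq:novertical}, and its lips are the slices of the lips of $(y_k,S_k)$.

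A non-horizontal tangent plane is spanned by vectors $(\tau,0)$ and $(v,1)$, and the coarea factor of $x_3$ on it is $1/|N|$. The coarea formula and Fubini's theorem give
\[
\E_{h_k}(y_k,S_k)\ge\int_0^1\E_0(y_k^t,S_k^t)\dd t .
\]
In particular, almost all slices are admissible. Along a subsequence that realizes the lower limit, $(y_k^t,S_k^t)\to(u,S)$ for almost every $t$. The claim follows from Fatou's lemma and Theorem~\ref{thm:relax}(i) in dimension two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:membrane}(ii)]
By Lemma~\ref{lem:surgery}(iii), the energy of the crack lips tends to zero along the recovery sequence of Theorem~\ref{thm:relax}(ii). By a diagonal argument it is enough to consider a state $(u,S)$ whose crack lips have energy less than $\eps$, and to reach the value $\E_0(u,S)+C\eps$.

Let $v\in C_c^\infty(\omega;\R^2)$ and $b\in C_c^\infty(\omega;\R^3)$. For small $h$ the map $\Theta(x)=(x'+x_3v(x'),x_3)$ is a diffeomorphism of $\Omega_h$. Define
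\[
S_h=\Theta(S\times(0,h)),\qquad y_h(\Theta(x))=u(x')+x_3b(x').
\]
These states are admissible and converge to $(u,S)$. The energy densities are bounded by multiples of $1+|\nabla u|^p$ and $1+|\nabla^\tau u^\nu|^{q_1}$. Dominated convergence gives
\[
\lim_{h\to0}\E_h(y_h,S_h)=\int_SW(\nabla u\,|\,b-\nabla u\,v)\dd x'+\int_{\rm lips}\hat f(\nabla^\tau u^\nu,\nu;v,b)\dd\mathcal H^1 .
\]
The right-hand side is continuous under bounded convergence of $(v,b)$ almost everywhere with respect to $\mathcal L^2+\mathcal H^1\res(\partial^*S\cup J_u)$. We may therefore use arbitrary bounded Borel fields $v$ and $b$.

Fix $M>0$. At Lebesgue almost every point of $S$ with $|\nabla u|\le M$, take $v=0$ and a measurable choice of $b$ realizing $W_0$. Each point of $\partial^*S$ carries only one lip. Where $|\nabla^\tau u^\nu|\le M$ on $\partial^*S$, take a bounded measurable choice of $(v,b)$ realizing $f_0$. Everywhere else take $v=0$ and $b=0$. The crack lips then contribute at most $C\eps$. Letting $M\to\infty$ we obtain the bound $\E_0(u,S)+C\eps$.
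\end{proof}

\end{document}
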